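\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Sp}{{\mathbf p}}
\newcommand{\Sq}{{\mathbf q}}
\newcommand{\Sn}{{\mathbf n}}
\newcommand{\St}{{\mathbf t}}
\newcommand{\SP}{{\mathbf P}}
\newcommand{\const}{\,\mathrm{const}\,}
\newcommand{\Val}{\operatorname{Val}}
\newcommand{\supp}{\operatorname{supp}}

\title{Fermi surface inversion by the contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Feldman, Salmhofer and Trubowitz that, for many fermion systems with strictly convex Fermi surfaces, the map from the interacting to the bare dispersion relation can be inverted to every order of perturbation theory. We show that the iteration preserves a modulus of continuity for second derivatives. It therefore acts on a compact subset of $C^2$, where the ordinary contraction principle applies in the supremum norm. The bare dispersion relation need not have third derivatives.
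\end{abstract}

\section{Introduction}

An interaction between the electrons of a metal moves their Fermi surface. An expansion about the free surface puts the singularity of the propagator in the wrong place, and its coefficients diverge. The remedy is to expand about a dispersion relation $e$ that vanishes on the interacting surface, and to add a counterterm $K(e)$ that holds this surface in place. This expansion describes the model with bare dispersion relation $e+K(e)$. To treat a prescribed bare relation $E$, one has to solve $e+K(e)=E$.

Feldman, Salmhofer and Trubowitz constructed $K$ and proved its regularity in \cite{I,II,III}, and solved the equation in \cite{IV}. We call these papers I--IV. Later accounts \cite{FS,S2} rely on IV, and we know of no other proof. The obstacle is a mismatch of norms. By I--III, the map $e\mapsto E-K(e)$ preserves a ball in $C^2$ and contracts in the supremum norm. But that ball is not complete in the supremum norm. In IV this is overcome by H\"older estimates for $K(e_1)-K(e_0)$ in $C^1$ and $C^2$. They come from a multiscale analysis of graphs differentiated with respect to both $e$ and the momentum, and they feed an iteration in three norms, one of which contains third derivatives.

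Here we show that these difference estimates are unnecessary. It suffices to keep the second derivatives of the iterates equicontinuous. To do so we split $K$ at an arbitrary scale. The part below that scale is small in $C^2$, by III. The part above it comes from finitely many graphs with nonsingular propagators, and irreducibility alone gives these graphs a third derivative. The size of that derivative is irrelevant, so there is no power counting to do. We use no result of IV, and from I--III only estimates that IV also takes as given.

The general devices are not new. Contracting in a weak norm on a set controlled in a strong one is standard for quasilinear equations \cite{K}. Our use of a modulus of continuity is in the spirit of Darbo's theorem \cite{D}. The uniqueness argument is that of I, and Section 1.2 of II already observes that an accumulation point of the iterates would suffice. Changing the route of the external momentum between derivatives is an idea from Section 4.3 of IV, of which we need only a crude form.

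The rest of this section fixes the setting, records the estimates that we quote, and states the theorem.

\subsection{The models}

Let $d\ge2$, and let $\cB=\bR^d/\Gamma^\#$ be the Brillouin zone of a lattice. Momenta are written $p=(p_0,\Sp)\in\bR\times\cB$. We consider spin $\frac12$ fermions at zero temperature with a two--body interaction $\lambda V$. In the Feynman graphs of the model with dispersion relation $E$, fermion lines carry $e^{ip_00^+}/(ip_0-E(\Sp))$ and interaction lines carry $\lambda\hat v(p)$. Each vertex joins one interaction line, one incoming fermion line and one outgoing fermion line. We allow the model with or without an ultraviolet cutoff on the frequency $p_0$.

\subsection{The class of dispersion relations}

Let $\cF\subset\bR^d$ be a bounded open fundamental cell for $\Gamma^\#$, and let $\cF_2=\{\Sp\in\cF:2\Sp\in\cF\}$. Put $|f|_k=\sum_{|\alpha|\le k}\sup|\partial^\alpha f|$, and let $C^2_s$ be the space of even real $C^2$ functions on $\cB$. The Fermi surface of $E$ is $S_E=\{E=0\}$ and its Fermi sea is $\cI_E=\{E<0\}$.

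For $\delta_0,g_0,G_0,\omega_0>0$ and $\rho\ge0$, let $\cE_s(\delta_0,g_0,G_0,\omega_0;\rho)$ consist of those $E\in C^2_s$ for which
\begin{itemize}
\item[(i)] $S_E$ is a nonempty connected subset of $\cF_2$, symmetric about the origin, at distance more than $\delta_0$ from $\partial\cF_2$;
\item[(ii)] $|\nabla E(\Sp)|>g_0$ wherever $|E(\Sp)|\le\rho$;
\item[(iii)] $|E|_2<G_0$;
\item[(iv)] $(\St,E''(\Sp)\St)>\omega_0$ for all unit vectors $\St\perp\nabla E(\Sp)$, wherever $|E(\Sp)|\le\rho$.
\end{itemize}
A closed connected hypersurface of positive curvature bounds a convex body. So $\cI_E$ is convex and centred at the origin.

The class of IV is the case $\rho=0$. (Connectedness and symmetry are tacit there, in the use of polar coordinates.) By compactness, each of its members satisfies (i)--(iv) for some $\rho>0$. This width is called $r_0$ in III, and the constants in Theorem III.1.1 depend on it. We therefore display it. Fix $\delta_0,g_0,\omega_0,\rho>0$ and $G_0>\max\{g_0,\omega_0\}$, and write
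\[
\cE=\cE_s(\delta_0,g_0,G_0,\omega_0;\rho),\qquad
\cE'=\cE_s(\delta_0/2,g_0/2,2G_0,\omega_0/2;\rho/2).
\]

\subsection{The class of interactions}

The class $\cV$ consists of the interactions with $\hat v\in C^2(\bR\times\cB)$ and
\[
|\hat v|_2\le1,\qquad \hat v(-p_0,\Sp)=\overline{\hat v(p_0,\Sp)},\qquad \hat v(p_0,-\Sp)=\hat v(p_0,\Sp).
\]
If there is no frequency cutoff, we also require a real $\tilde v\in C^2(\cB)$ with
\begin{equation}\label{vdecay}
|\hat v(p_0,\Sp)-\tilde v(\Sp)|\le c_0(1+|p_0|)^{-\kappa}.
\end{equation}
Here $c_0,\kappa>0$ are arbitrary but fixed, like the constants in (II.2.8). If they were allowed to vary, even the first order graph would be unbounded on $\cV$.

\subsection{The counterterm function}

Let $e\in\cE'$. For $\Sp\ne0$, let $\SP(\Sp)$ be the point at which the ray from the origin through $\Sp$ meets $S_e$. The localization of a function $f$ on $\cB$ is
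\[
(\ell_ef)(\Sp)=\chi(\Sp)\,f(\SP(\Sp)).
\]
Here $\chi$ is a fixed even smooth cutoff, supported in $\cF\setminus\{0\}$ and equal to one near the Fermi surfaces of the class. Its choice plays no role, and IV leaves it implicit.

Fix an order $R$, and abbreviate the counterterm of I, truncated at that order, by
\[
K(e)=K^{(R)}(e,\lambda V)=\sum_{r=1}^R\lambda^rK_r(e,V).
\]
We recall its construction. Let $M>1$ be the scale parameter of I. Let $\varphi$ be smooth, with $\varphi(x)=0$ for $x\le M^{-4}$ and $\varphi(x)=1$ for $x\ge M^{-2}$. For an integer $j<0$, the part of the propagator with scale at least $j$ is
\[
C_{\ge j}(p)=\frac{\varphi_j(p_0^2+e(\Sp)^2)}{ip_0-e(\Sp)}.
\]
With the frequency cutoff, $\varphi_j(x)=\varphi(M^{-2j}x)-\varphi(x)$. Without it, $\varphi_j(x)=\varphi(M^{-2j}x)$.

Consider the two--legged graphs of order at most $R$ built from propagators $C_{\ge j}$, two--legged vertices $\lambda^rK_r$, and at least one interaction line. Such a graph is one--particle irreducible (1PI) if it stays connected when any one fermion line is cut. Let $\Sigma_j(\Sp)$ be the sum of the values of the 1PI graphs at $(0,\Sp)$, with the overall sign chosen so that the renormalization condition reads
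\[
K(e)=\lim_{j\to-\infty}\ell_e\Sigma_j .
\]
This is a recursion, since $K_r$ enters $\Sigma_j$ only in orders above $r$.

Sorting graphs by their lowest scale gives $\Sigma_j=\sum_{i\ge j}Y_i$ and $K(e)=\sum_i\ell_eY_i$. The $Y_i$ are the root scale $i$ terms of the tree expansion of I, called $Y^{(R)}_i$ in IV. The $r$--forks and $c$--forks of that expansion arise when the vertices $K_r$ are in turn distributed over scales. We leave these vertices intact.

We quote three facts from I--III, with the numbering used in IV. There are $Q\ge1$ and $\gamma>0$ such that the following hold for all $e\in\cE'$, $V\in\cV$, $|\lambda|\le1$ and $j<0$.
\begin{itemize}
\item[(K1)] $K_r(e,V)\in C^2_s$ and $\sum_{r\le R}|K_r(e,V)|_2\le Q$. Hence $|K(e)|_2\le Q|\lambda|$.
\item[(K2)] $|\Sigma_j|_1\le Q|\lambda|$ and $|K(e)-\ell_e\Sigma_j|_2\le QM^{\gamma j}$.
\item[(K3)] $|K(e_1)-K(e_0)|_0\le Q|\lambda|\,|e_1-e_0|_0$ if the segment from $e_0$ to $e_1$ lies in $\cE'$.
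\end{itemize}
(K1) is Theorem III.3.13; see also Theorem III.1.1. (K2) is obtained by summing geometric series from the bounds
\[
|Y_i|_1\le\const|\lambda|M^{\gamma i},\qquad |\ell_eY_i|_2\le\const|\lambda|M^{\gamma i},
\]
of Theorem I.2.46(i) and of (III.3.110) in Theorem III.3.11. (K3) is the bound of Theorem I.3.5 on the derivative of $K$ with respect to $e$, integrated along the segment; see also \cite[Theorem 2.2]{S1}. Paper I is written with the frequency cutoff, whose removal is the subject of Lemma II.2.3 and Appendix D of II. Like IV, we quote the estimates for both models.

\subsection{The inversion theorem}

\begin{theorem}\label{main}
For every $R\in\mathbb N$ there are $\lambda_R,A_R>0$ with the following property. If $|\lambda|\le\lambda_R$, $E\in\cE$ and $V\in\cV$, then exactly one $e\in\cE'$ satisfies
\begin{equation}\label{inv}
e+K^{(R)}(e,\lambda V)=E.
\end{equation}
This solution obeys $|e-E|_2\le A_R|\lambda|$.
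\end{theorem}

This is Theorem 1 of IV, without the hypothesis $E\in C^3$ and with the width $\rho$ made explicit. Every $E$ admitted in IV is covered, but $\lambda_R$ depends on $\rho$. Some such dependence cannot be avoided. Read literally, the theorem in IV asserts a single $\lambda_R$ for the whole class with $\rho=0$, and Section \ref{disc} gives a counterexample to that. The proof in IV also produces a $\lambda_R$ that depends on $E$, through a third derivative, as is noted in its last section. At the end of Section \ref{iter} we explain how the version with $\rho=0$, including uniqueness in the larger class, follows from the estimates in the form in which IV quotes them.

\section{Preliminaries}

From now on, constants may depend on $R$ and on the fixed data above. They never depend on $e$, $E$, $V$ or $\lambda$, and they depend on $j$ only where this is indicated.

\subsection{Geometry}

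\begin{lemma}\label{geom}
\begin{enumerate}
\item There is $\varepsilon>0$ such that $\{e\in C^2_s:|e-E|_2\le\varepsilon\}\subset\cE'$ for all $E\in\cE$.
\item If $e\in\cE'$ and $\Sp\in S_e$, then $\Sp\cdot\nabla e(\Sp)\ge g_0^2/(8G_0)$.
\end{enumerate}
\end{lemma}

The elementary proof is in Appendix \ref{appgeom}. By part 2, the surfaces $S_e$ stay uniformly away from the origin.

\subsection{Moduli of continuity}

For $f\in C^2(\cB)$ and $t>0$, let
\[
w(f,t)=\max_{|\alpha|=2}\ \sup_{|\Sp-\Sq|\le t}|\partial^\alpha f(\Sp)-\partial^\alpha f(\Sq)|.
\]
This is a seminorm in $f$. It is at most $2|f|_2$ and tends to zero with $t$. Subdividing a segment shows that $w(f,nt)\le n\,w(f,t)$ for $n\in\mathbb N$.

\begin{lemma}\label{loc}
There is a constant $N$ such that, for all $e\in\cE'$, $f\in C^3(\cB)$ and $t>0$,
\[
w(\ell_ef,t)\le N\big(|f|_1\,w(e,t)+|f|_3\,t\big).
\]
\end{lemma}

\begin{proof}
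Fix $t_0>0$ such that the closed $t_0$--neighbourhood $W$ of $\supp\chi$ lies in $\cF\setminus\{0\}$. By Lemma \ref{geom} and the implicit function theorem, $\SP$ is $C^2$. Write $\SP=\tau(\Sp)\Sp$ and differentiate $e(\SP)=0$. With $\hat{\mathbf x}_\nu$ the $\nu$th basis vector, this gives
\[
\partial_\nu\SP=\frac{|\SP|}{|\Sp|}\Big(\hat{\mathbf x}_\nu-\frac{(\partial_\nu e)(\SP)}{\SP\cdot(\nabla e)(\SP)}\,\SP\Big).
\]
The right side is a fixed smooth function of the triple $(\Sp,\SP,(\nabla e)(\SP))$. By Lemma \ref{geom}, for $\Sp\in W$ this triple stays in a fixed compact set on which no denominator vanishes. So the first derivatives of $\SP$ are uniformly bounded on $W$, and the triple is uniformly bounded in $C^1(W)$. Differentiating once more, we get for $|\alpha|=2$
\[
\partial^\alpha\SP=\sum_{|\beta|=2}A_{\alpha\beta}\,(\partial^\beta e)(\SP)+B_\alpha .
\]
The vectors $A_{\alpha\beta}$ and $B_\alpha$ are smooth functions of the same triple, so they too are uniformly bounded in $C^1(W)$.

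In $\partial^\alpha(\ell_ef)$, second derivatives of $\SP$ occur only in the term $\chi\,(\nabla f)(\SP)\cdot\partial^\alpha\SP$. Hence
\[
\partial^\alpha(\ell_ef)=\sum_{|\beta|=2}u_\beta\,(\partial^\beta e)(\SP)+b,
\qquad u_\beta=\chi\,(\nabla f)(\SP)\cdot A_{\alpha\beta},
\]
where $u_\beta$ and $b$ vanish outside $\supp\chi$ and
\[
|u_\beta|_0\le\const|f|_1,\qquad |u_\beta|_1+|b|_1\le\const|f|_3 .
\]
Let $|\Sp-\Sq|\le t\le t_0$, with one of the two points in $\supp\chi$. The segment between them lies in $W$, so $|\SP(\Sp)-\SP(\Sq)|\le nt$ for a fixed integer $n$. The values of $\partial^\alpha(\ell_ef)$ at $\Sp$ and $\Sq$ thus differ by at most
\[
\sum_\beta|u_\beta|_0\,w(e,nt)+\Big(\sum_\beta|u_\beta|_1|e|_2+|b|_1\Big)t .
\]
Since $w(e,nt)\le n\,w(e,t)$, this proves the claim for $t\le t_0$. For $t>t_0$, use $w(\ell_ef,t)\le2|\ell_ef|_2\le\const|f|_3$.
\end{proof}

\section{The iteration}\label{iter}

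The only new estimate that we need is the following. It is proved in Section \ref{scale}.

\begin{theorem}\label{equi}
There are a constant $D>0$ and a function $m\ge0$ with $\lim_{t\to0}m(t)=0$ such that, for all $e\in\cE'$, $V\in\cV$, $|\lambda|\le1$ and $t>0$,
\[
w(K(e),t)\le D|\lambda|\,w(e,t)+m(t).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\varepsilon$ from Lemma \ref{geom}, and set
\[
A_R=Q,\qquad \lambda_R=\tfrac12\min\{1/Q,\ 1/D,\ \varepsilon/Q\}.
\]
Let $\Phi(e)=E-K(e)$ and
\begin{align*}
B&=\{e\in C^2_s:\ |e-E|_2\le\varepsilon\},\\
X&=\{e\in B:\ w(e,t)\le2w(E,t)+2m(t)\ \text{ for all }t>0\}.
\end{align*}
The ball $B$ is convex and lies in $\cE'$. By (K1), $\Phi$ maps $B$ to itself. By (K3),
\begin{equation}\label{contr}
|\Phi(e_1)-\Phi(e_0)|_0\le\tfrac12|e_1-e_0|_0\qquad\text{for }e_0,e_1\in B.
\end{equation}
If $e\in X$, Theorem \ref{equi} gives
\[
w(\Phi(e),t)\le w(E,t)+\tfrac12w(e,t)+m(t)\le2w(E,t)+2m(t).
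\]
So $\Phi$ maps $X$ to itself. The set $X$ contains $E$, and by the Arzel\`a--Ascoli theorem it is compact in $C^2$. It is therefore compact, hence complete, in the norm $|\cdot|_0$. By the contraction principle, $\Phi$ has a fixed point in $X$, and this point solves \eqref{inv}.

By (K1), every solution $e\in\cE'$ of \eqref{inv} obeys $|e-E|_2=|K(e)|_2\le Q|\lambda|$. This is the stated bound. It also shows that every solution lies in $B$, where \eqref{contr} allows only one.
\end{proof}

\paragraph{The case $\rho=0$.}
The width $\rho$ enters our proofs only through the constants in (K1)--(K3) and through the inclusion $B\subset\cE'$. In IV the estimates of I--III are quoted for $\rho=0$. If one starts from that form of them, the argument applies unchanged with $\rho=0$ and with any $\varepsilon$ for which $B\subset\cE'$. Such an $\varepsilon$ exists for each $E$. The solution is then unique in all of $\cE_s(\delta_0/2,g_0/2,2G_0,\omega_0/2;0)$, the constant $A_R$ is independent of $E$, and $\lambda_R$ depends on $E$ only through $\varepsilon$. In IV, $\lambda_R$ depends on this same $\varepsilon$ and also on third derivatives of $E$.

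\section{Bounds at a fixed scale -- proof of Theorem \ref{equi}}\label{scale}

The functions on the lines of a graph are only $C^2$. The value of an irreducible graph is smoother.

\begin{lemma}\label{third}
For each $j<0$ there is $L_j<\infty$ such that $\Sigma_j\in C^3(\cB)$ and $|\Sigma_j|_3\le L_j$ for all $e\in\cE'$, $V\in\cV$ and $|\lambda|\le1$.
\end{lemma}

\begin{proof}
Only finitely many graphs contribute, so consider one of them, $G$. Regard each maximal string $C_{\ge j}K_{r_1}C_{\ge j}\cdots K_{r_n}C_{\ge j}$ as a single fermion line. The graph is still 1PI. Every line $l$ now carries a function $f_l$ of its momentum. By (K1), $|e|_2<2G_0$ and $|\hat v|_2\le1$, this function is $C^2$, with a bound that depends only on $j$.

Suppose first that there is a frequency cutoff. The loop momenta can be placed on fermion lines, so the integral for $\Val G$ runs over a fixed compact set, and we may differentiate under it.

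The external momentum can be routed along any path $\pi$ that joins the two external vertices. Two choices of $\pi$ differ by a translation of the loop momenta, which does not change the integral. Therefore
\begin{equation}\label{route}
\partial_\nu\Val G=\sum_{l\in\pi}\pm\Val G_{l,\nu},
\end{equation}
where $G_{l,\nu}$ is $G$ with $f_l$ replaced by $\partial_\nu f_l$. (If the external vertices coincide, the sum is empty.)

Take for $\pi$ the path of fermion lines that leads from the incoming to the outgoing external leg. For each $l\in\pi$, irreducibility provides a second path $\pi_l$ between the external vertices that avoids $l$. In $G_{l,\nu}$, route the external momentum along $\pi_l$ and differentiate twice more. In each resulting term, $f_l$ has been differentiated once and every other line function at most twice. So all derivatives of $\Val G$ of order at most three exist, are continuous, and are bounded in terms of $j$.

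Without the cutoff one must also check that the frequency integrals converge. This is done in Appendix \ref{appuv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equi}]
For every $j<0$, (K2) and Lemmas \ref{loc} and \ref{third} give
\begin{align*}
w(K(e),t)&\le w(\ell_e\Sigma_j,t)+2|K(e)-\ell_e\Sigma_j|_2\\
&\le NQ|\lambda|\,w(e,t)+NL_jt+2QM^{\gamma j}.
\end{align*}
Set $D=NQ$ and $m(t)=\inf_{j<0}\,(NL_jt+2QM^{\gamma j})$. Then $\limsup_{t\to0}m(t)\le2QM^{\gamma j}$ for every $j<0$, so $m(t)\to0$.
\end{proof}

\section{Discussion}\label{disc}

We comment on the role of third derivatives, on the dependence of the solution on $E$, and on the width $\rho$.

Second derivatives of $e$ appear undamped in those of $K(e)$ through the projection $\SP$. To compare these terms for two different dispersion relations, one has to evaluate $e''$ on two different surfaces. That is why IV needs a radial third derivative. Lemma \ref{loc} involves one $e$ at a time, and the term in question has a coefficient of order $\lambda$ that can be absorbed. If $E$ and $\hat v$ have H\"older continuous second derivatives, even Theorem \ref{equi} can be skipped, because Theorem III.1.1 then supplies an invariant H\"older ball that can serve as $X$.

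The iterates $\Phi^n(E)$ converge in $C^2$, since the two topologies agree on the compact set $X$. The solution also depends continuously on $E$ in $C^2$. Indeed, let $E_n\to E$ in $\cE$, with solutions $e_n$ and $e$. For large $n$, $e_n\in B$, and (K3) gives $|e_n-e|_0\le2|E_n-E|_0$. The bound $w(e_n,t)\le2w(E_n,t)+2m(t)$ makes $\{e_n\}$ precompact in $C^2$, so $|e_n-e|_2\to0$. Thus the inverse map is defined and continuous on $C^2$--open sets, which the method of IV did not give. We do not recover the explicit H\"older estimates for this map in part 4 of Theorem 2 of IV, which are not part of the inversion theorem.

Finally, we show that $\lambda_R$ cannot be uniform on the class with $\rho=0$. Take $d=2$, $R=1$, $\hat v\equiv1$ and no frequency cutoff. The Hartree and Fock graphs give $K(e)=c\lambda|\cI_e|\,\chi$, where $c\ne0$ and $|\cI_e|$ is the area of the Fermi sea. Let $E_0$ be smooth and even, equal to $|\Sp|^2-k^2$ near a small circle $|\Sp|=k$, and without other zeros. Let $\psi$ be smooth, supported in $|\mathbf x|<\frac12$, and equal to $-2x_2^2$ near the origin. For small $\eta>0$, put $\Sp_\eta=(k+\eta,0)$ and
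\[
E_\eta(\Sp)=E_0(\Sp)+\eta^2\psi\Big(\frac{\Sp-\Sp_\eta}{\eta}\Big)+\eta^2\psi\Big(\frac{-\Sp-\Sp_\eta}{\eta}\Big).
\]
These functions are smooth and bounded in $C^2$. They vanish only on the circle and agree with $E_0$ near it. So they all lie in one class $\cE_s(\delta_0,g_0,G_0,\omega_0;0)$.

Choose $\lambda=O(\eta)$ by $c\lambda|\cI_{E_0}|=E_0(\Sp_\eta)$. A solution of \eqref{inv} with $E=E_\eta$ has the form $e=E_\eta-\mu\chi$, where $\mu=c\lambda|\cI_e|=O(\eta)$. Hence $|\cI_e|=|\cI_{E_0}|+O(\eta)$ and $\mu=E_0(\Sp_\eta)+O(\eta^2)$. In a disc about $\Sp_\eta$ of radius proportional to $\eta$,
\[
e(\Sp)=p_1^2-p_2^2-k^2-\mu .
\]
This vanishes at $(\sqrt{k^2+\mu},0)$, which is within $O(\eta^2)$ of $\Sp_\eta$. The tangential second derivative there is $-2$, so $e$ violates (iv), although $\lambda\to0$ as $\eta\to0$. The same functions $E_\eta$ show that the radius $\varepsilon$ in Lemma 2 of IV cannot be independent of $E$.

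\appendix

\section{Proof of Lemma \ref{geom}}\label{appgeom}

For part 1, let $h=e-E$ with $|h|_2\le\varepsilon\le\min\{\rho/2,g_0/2\}$, and put $e_s=E+sh$ for $0\le s\le1$. Then $|e_s|_2<2G_0$ and $\{|e_s|\le\rho/2\}\subset\{|E|\le\rho\}$. On this set $|\nabla e_s|>g_0/2$, and every unit vector $\St\perp\nabla e_s$ is within $\const\varepsilon$ of a unit vector orthogonal to $\nabla E$. Hence $(\St,e_s''\St)>\omega_0-\const\varepsilon$. For small $\varepsilon$ this gives (ii)--(iv) with the constants of $\cE'$.

The flow of the odd, $s$--dependent vector field $-h\nabla e_s/|\nabla e_s|^2$ carries $S_E$ onto $S_e$. It moves each point by at most $2\varepsilon/g_0$. This gives (i) once $2\varepsilon/g_0\le\delta_0/2$.

For part 2, let $\Sn$ be the outer unit normal to $S_e$ at $\Sp$, and let $s_0=g_0/(2G_0)$. By Taylor's theorem,
\[
e(\Sp-s\Sn)\le-s|\nabla e(\Sp)|+G_0s^2<0\qquad\text{for }0<s\le s_0 .
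\]
So $\Sp-s_0\Sn$ lies in the convex body bounded by $S_e$. By symmetry, so does $s_0\Sn-\Sp$. The body lies on one side of its tangent plane at $\Sp$, whence $(s_0\Sn-\Sp)\cdot\Sn\le\Sp\cdot\Sn$. Thus $\Sp\cdot\Sn\ge s_0/2$, and we multiply by $|\nabla e(\Sp)|>g_0/2$. \qed

\section{Lemma \ref{third} without a frequency cutoff}\label{appuv}

Here all derivatives are spatial and all constants may depend on $j$. Write $\langle x\rangle=1+|x|$. The propagator $C_{\ge j}$ is $O(\langle p_0\rangle^{-1})$, and its first and second derivatives are $O(\langle p_0\rangle^{-2})$. A string with two or more propagators is $O(\langle p_0\rangle^{-2})$, together with its first and second derivatives. Shrink each interaction line to a four--legged vertex.

A fermion line $f$ with both ends at one vertex produces a two--legged insertion
\[
\sigma(q)=\int \hat v(q-p)\,f(p)\,dp,
\]
or the same integral with $\hat v(0)$. We claim that $\sigma$ and its derivatives of order at most three are bounded uniformly in $q$. For the derivatives, let the first act on $f$, which makes it integrable, and let the others act on $\hat v$. For $\sigma$ itself, only $f=C_{\ge j}$ needs an argument. Write $\hat v=\tilde v+(\hat v-\tilde v)$. The first part gives a bounded contribution because $\int e^{ip_00^+}C_{\ge j}(p)\,dp_0$ is bounded, and this also covers the integral with $\hat v(0)$. By \eqref{vdecay}, the second part contributes at most $\const\int\langle q_0-p_0\rangle^{-\kappa}\langle p_0\rangle^{-1}dp_0$. H\"older's inequality bounds this uniformly in $q_0$.

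The claim settles graphs with one vertex. In a larger 1PI graph, $\sigma$ lies between two internal fermion lines, and we absorb it into a string just as we did $K_r$. Repeat this until one vertex remains or no line has both ends at the same vertex.

In the second case, let $n$ be the number of loops, and let $k_l$ be the frequency on the fermion line $l$. Divide the domain of integration according to which line $l_0$ has the largest $|k_l|$. Since $l_0$ joins two different vertices, some spanning tree $T$ contains it. Use the momenta of the $n$ lines outside $T$ as integration variables. On this part of the domain $\langle k_{l_0}\rangle^{-1}\le\prod_{l\notin T}\langle k_l\rangle^{-1/n}$. So the integrand, with at most two derivatives on each factor, is bounded by
\[
\const\prod_{l\notin T}\langle k_l\rangle^{-1-1/n}.
\]
This is integrable and independent of the spatial momenta. Hence \eqref{route} and the rest of the proof of Lemma \ref{third} apply as before. \qed

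\begin{thebibliography}{99}
\bibitem{I} J.~Feldman, M.~Salmhofer and E.~Trubowitz, Perturbation theory around non--nested Fermi surfaces I. Keeping the Fermi surface fixed, {\sl J. Stat. Phys.} {\bf 84} (1996) 1209--1336.
\bibitem{II} J.~Feldman, M.~Salmhofer and E.~Trubowitz, Regularity of the moving Fermi surface: RPA contributions, {\sl Comm. Pure Appl. Math.} {\bf 51} (1998) 1133--1246.
\bibitem{III} J.~Feldman, M.~Salmhofer and E.~Trubowitz, Regularity of interacting nonspherical Fermi surfaces: the full self--energy, {\sl Comm. Pure Appl. Math.} {\bf 52} (1999) 273--324.
\bibitem{IV} J.~Feldman, M.~Salmhofer and E.~Trubowitz, An inversion theorem in Fermi surface theory, {\sl Comm. Pure Appl. Math.} {\bf 53} (2000) 1350--1384. We refer to the version arXiv:math-ph/0001031.
\bibitem{D} G.~Darbo, Punti uniti in trasformazioni a codominio non compatto, {\sl Rend. Sem. Mat. Univ. Padova} {\bf 24} (1955) 84--92.
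\bibitem{FS} J.~Feldman and M.~Salmhofer, Singular Fermi surfaces II. The two--dimensional case, arXiv:0706.1788.
\bibitem{K} T.~Kato, The Cauchy problem for quasi--linear symmetric hyperbolic systems, {\sl Arch. Rational Mech. Anal.} {\bf 58} (1975) 181--205.
\bibitem{S1} M.~Salmhofer, Improved power counting and Fermi surface renormalization, {\sl Rev. Math. Phys.} {\bf 10} (1998) 553--578.
\bibitem{S2} M.~Salmhofer, Renormalization in condensed matter: fermionic systems -- from mathematics to materials, arXiv:1807.01766.
\end{thebibliography}
\end{document}
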